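\documentclass[a4paper]{article}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stationary Nagumo fronts on periodic metric graphs:\\
a complete criterion for pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
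\maketitle

\begin{abstract}
We determine which periodic metric graphs pin a front of the Nagumo equation.
The periodicity cell may be any finite graph, with arbitrary edge lengths and weights.
We call the graph transparent if it carries a harmonic function with slope $\pm1$ on every edge.
On a transparent graph, stationary fronts exist only at the balanced threshold $a=1/2$.
On every other periodic graph, they exist for an interval of thresholds with $1/2$ in its interior.
The criterion involves no small parameter and does not depend on the ratio of the period to the front width.
It follows from a rigidity theorem for families of stationary fronts,
which we prove by a maximum principle on the set of complex fronts with positive imaginary part.
Each interior threshold admits an asymptotically stable front and an unstable front.
Near $a=1/2$, every graph that is not transparent also carries
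asymptotically stable fronts with any odd number of separated transitions.
A $\Z^d$-periodic graph pins in all but finitely many rational directions.
The square grid pins in every rational direction except the diagonals,
and the honeycomb pins in all of them.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A bistable front that travels along a uniform cable can come to rest where the cable branches.
Pauwelussen \cite{Pa} analyzed this effect in a model of a nerve fibre,
and experiments on strands of cardiac cells show that repeated side branches slow conduction \cite{KKR}.
For metric graphs with finitely many junctions,
Jimbo and Morita \cite{JM} obtained a sharp blocking criterion on stars,
and Matano and Jimbo \cite{MJ} treated an arbitrary bounded core with attached half-lines.
A periodic graph raises a different difficulty.
Its junctions may be much closer together than the width of the front,
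and their effects then nearly cancel.
To decide whether the graph pins the front, one must decide whether the cancellation is exact.

For smooth reactions, most pinning results in periodic media concern particular parameter regimes.
Keener proved pinning for weakly coupled lattices \cite{K87}
and predicted it for rapidly varying diffusion by averaging \cite{K00}.
Hupkes, Stehl\'ik, \v{S}v\'igler, and Yu \cite{HSSY} give explicit pinning regions for discrete periodic trees.
Small heterogeneities are treated in \cite{DLL,BDK}, and small or large periods in \cite{DHZ}.
The variational theory of Bangert \cite{Ba} and of Rabinowitz and Stredulinsky \cite{RS} needs no small parameter.
Its solutions with several transitions, however, require a gap condition:
the minimizing fronts must not form a continuum.
This condition can fail.
Certain lattice models have a continuum of stationary fronts \cite{Sp},
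and Hupkes, Pelinovsky, and Sandstede \cite{HPS} showed for a class of such models that pinning is then absent.

The starting point of this paper is the work of Mori, Ogawa, and Sintavanuruk \cite{MOS}.
They raise the question of which periodically branching geometries pin a bistable front.
They answer it for the necklace graph with the piecewise linear McKean reaction,
among profiles that agree on parallel edges.
In that setting the stationary problem is a planar map with explicit affine pieces,
and they compute the pinning interval and count the decreasing fronts exactly.

We answer the question for every periodic metric graph $\Gamma$ and for the Nagumo equation
\begin{equation}
\label{eq:RD}
u_t=u''+f(u,a),\qquad f(u,a)=u(1-u)(u-a),\qquad a\in(0,1),
\end{equation}
with continuity and Kirchhoff conditions at the vertices.
Let $\cI(\Gamma)$ be the set of thresholds $a$ for which a stationary solution
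tends to $1$ at the left end of $\Gamma$ and to $0$ at the right end.
We call $\Gamma$ \emph{transparent} if it carries a harmonic function with slope $\pm1$ on every edge.
For equal edge weights, this means that a steady electric current passed from one end of the graph to the other
has the same strength in every edge.
Theorem~\ref{thm:classification} shows that $\cI(\Gamma)$ is an interval and that
\begin{equation*}
\cI(\Gamma)=\{\tfrac12\}\quad\text{if $\Gamma$ is transparent},
\qquad
\tfrac12\in\operatorname{int}\cI(\Gamma)\quad\text{otherwise}.
\end{equation*}
Pinning is thus decided by one finite linear system, the Kirchhoff equations of a cell.
Multiplying all lengths by a common factor does not affect transparency,
so a graph that pins at one scale pins at every scale.
For equal weights, a single vertex of odd degree in the cell suffices.
Corollary~\ref{cor:lattices} applies the criterion to planar fronts on $\Z^d$-periodic graphs.

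The transparent case is elementary, because the traveling wave on the line lifts to the graph.
The balance of weights that it requires at a vertex is the sum rule for reflectionless solitons
on star graphs \cite{SMSSN,KP}, and we borrow the word transparent from that literature \cite{YSEM}.
The content of the theorem is that no other mechanism removes pinning.
We show that a stationary front can slide through an increasing analytic family of stationary fronts
only if $a=1/2$ and the graph is transparent (Theorem~\ref{thm:rigidity}).

The idea of excluding such a family by complex continuation goes back to Ushiki \cite{Us},
who proved that entire diffeomorphisms of the plane have no saddle connections.
His argument does not apply here.
Complex solutions on an edge have poles,
and on a graph with several strands the stationary problem does not reduce to a planar map.
We work instead with the set of all non-isolated complex fronts whose imaginary part is positive on $\Gamma$.
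On this set, the conserved energy of each edge omits two discs in the complex plane.
Moreover, a limit of such fronts that develops a pole inside an edge must be real.
A Phragm\'en--Lindel\"of argument then shows that all edge energies are constant along the family,
and the Kirchhoff conditions turn this into transparency.

The rigidity theorem also gives stability without a nondegeneracy assumption.
On a graph that is not transparent, every local minimizer of the energy is asymptotically stable
under all small bounded perturbations (Proposition~\ref{prop:stability}).
Theorem~\ref{thm:stable_unstable} gives a stable and an unstable front at each interior threshold,
and Theorem~\ref{thm:separated} gives stable fronts with any odd number of separated transitions.
For the McKean necklace, the stability of nonmonotone fronts and stability without symmetry
are left open in \cite{MOS}.
These theorems provide both kinds of stability for the Nagumo reaction.

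Section~\ref{sec:graphs} introduces periodic graphs and their harmonic coordinate.
Section~\ref{sec:rigidity} proves the rigidity theorem, and Section~\ref{sec:pinning} derives the criterion for pinning.
Section~\ref{sec:stability} treats stability and nonmonotone fronts.
The appendices contain the proofs of the linear and variational lemmas.

\section{Periodic graphs and stationary fronts}
\label{sec:graphs}

We fix the setting and record the linear tools.
The three lemmas of this section are proved in Appendix~\ref{app:linear}.

\subsection{The harmonic coordinate}

A \emph{periodic metric graph} is a connected metric graph $\Gamma$ with an automorphism $\tau$
whose powers act freely and have finitely many orbits of edges.
Each edge $e$ has a finite length $\ell_e>0$ and a weight $\omega_e>0$, both preserved by $\tau$.
Loops, multiple edges, and vertices of degree one are allowed.
The weight represents a cross-section, and we write $\int w:=\sum_e\omega_e\int_ew\,dx$.

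Let $\cK$ be the class of real or complex functions that are continuous on $\Gamma$,
are $C^2$ on each closed edge, and satisfy
\begin{equation}
\label{eq:kirchhoff}
\sum_{e\ni v}\omega_e\,\partial_eu(v)=0\qquad\text{at every vertex }v.
\end{equation}
The sum runs over the edge ends at $v$, and $\partial_e$ is the derivative pointing away from $v$.
Products and smooth functions of elements of $\cK$ belong to $\cK$.
A diffusion coefficient $d_e$ that is constant on each edge is absorbed
by replacing $(\ell_e,\omega_e)$ with $(\ell_e/\sqrt{d_e},\omega_e\sqrt{d_e})$.

We use the standard theory of \eqref{eq:RD} with $u(\cdot,t)\in\cK$ for $t>0$; see \cite{vB,MJ}.
The heat semigroup of $\Gamma$ is Markovian.
Hence bounded continuous initial data give global solutions,
which depend continuously on the data in the supremum norm over bounded time intervals,
and bounded sub- and supersolutions obey the comparison principle.

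A function in $\cK$ is \emph{harmonic} if it is affine on each edge.

\begin{lemma}[Harmonic coordinate]
\label{lem:harmonic}
There is a real harmonic function $h$ with $h\circ\tau=h+1$.
Every harmonic function with bounded derivative is a multiple of $h$ plus a constant.
\end{lemma}

We fix such an $h$.
The set $\{|h|\leq R\}$ is compact and has measure $O(R)$ as $R\to\infty$.
The left and right ends of $\Gamma$ correspond to $h\to-\infty$ and $h\to+\infty$.

\begin{definition}[Transparent graphs]
\label{def:transparent}
The graph $\Gamma$ is \emph{transparent} if there is a real harmonic function $\xi$ with $|\xi'|=1$ on every edge.
\end{definition}

By Lemma~\ref{lem:harmonic}, this holds precisely when $|h'|$ takes the same value on all edges.
Equivalently, the edges can be oriented so that the incoming and outgoing weights have equal sums at each vertex,
and the forward and backward edges of each cycle have equal total lengths.

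\subsection{Real and complex fronts}

Fix $a\in(0,1)$ and set
\begin{equation*}
W(u):=\frac{u^4}{4}-\frac{(1+a)u^3}{3}+\frac{au^2}{2},
\qquad
\cF_a(u):=-u''+W'(u).
\end{equation*}
Then $W'=-f(\cdot,a)$, and
\begin{equation}
\label{eq:threshold_shift}
\cF_a(u)=\cF_{a-\beta}(u)+\beta u(1-u).
\end{equation}
Since $W''(0)=a$ and $W''(1)=1-a$, we may choose $\delta\in(0,1/4]$ so that
\begin{equation}
\label{eq:convexity}
\Re W''(z)\geq c_a:=\tfrac12\min\{a,1-a\}
\qquad\text{for }z\in\C\text{ with }|z|\leq\delta\text{ or }|z-1|\leq\delta.
\end{equation}
Let $\vartheta$ be a smooth nonincreasing function that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$,
and put $\chi:=\vartheta(h)\in\cK$.

\begin{definition}[Fronts and the pinning interval]
A \emph{complex front} at threshold $a$ is a function $u\in\cK$ with $\cF_a(u)=0$ and $u-\chi\to0$ as $|h|\to\infty$.
A \emph{front} is a real-valued complex front. No monotonicity is required.
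The set of $a\in(0,1)$ for which a front exists is the \emph{pinning interval} $\cI(\Gamma)$.
\end{definition}

\begin{lemma}[Maximum principle]
\label{lem:max}
Let $\Omega\subset\Gamma$ be open, let $q$ be real and continuous,
and let a real $b\in\cK$ satisfy $-b''+qb\geq0$ in $\Omega$.
\begin{enumerate}
\item[(a)] If $b\geq0$ in $\Omega$ and $b(x_0)=0$ for some $x_0\in\Omega$, then $b$ vanishes near $x_0$.
\item[(b)] If $q>0$ in $\Omega$, $b\geq0$ on $\partial\Omega$, and $b\to0$ as $|h|\to\infty$ in $\Omega$,
then $b\geq0$ in $\Omega$.
\end{enumerate}
Part (a) requires only that $b$ be defined in $\Omega$ and satisfy the conditions of $\cK$ there.
\end{lemma}

Let $H^1$ be the space of continuous functions on $\Gamma$ with $u,u'\in L^2$.
It embeds in $L^\infty$, and its elements vanish at infinity.
Put $X:=\chi+H^1(\Gamma;\C)$.

\begin{lemma}[Tails]
\label{lem:tails}
There is $\gamma>0$, depending only on $\Gamma$ and $a$, with the following property.
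If $R\geq1$ and a complex front satisfies $|u-\chi|\leq\delta$ on $\{|h|\geq R\}$, then
\begin{equation}
\label{eq:tails}
|u-\chi|\leq\delta e^{-4\gamma(|h|-R)}\qquad\text{on }\{|h|\geq R\}.
\end{equation}
The derivatives $u'$ and $u''$ decay at the same rate.
Every complex front belongs to $X$, and a uniformly convergent sequence of complex fronts converges in $X$ to a complex front.
Every front satisfies $0<u<1$.
\end{lemma}

In the weak formulation, $\cF_a$ is a polynomial map from $X$ to the dual space $H^{-1}$,
and its zeros are exactly the complex fronts.
Its derivative at $u$ is
\begin{equation*}
\cL_u:=-\partial_x^2+W''(u):H^1\to H^{-1}.
\end{equation*}
The potential $W''(u)$ differs from the uniformly positive function $(1-a)\chi+a(1-\chi)$
by a function vanishing at infinity.
Thus $\cL_u$ is a compact perturbation of an isomorphism, and it is Fredholm of index zero.

\section{Rigidity of families of fronts}
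\label{sec:rigidity}

The threshold $a\in(0,1)$ is fixed throughout this section.
For a complex solution of $u''=W'(u)$ on an edge $e$, the \emph{edge energy}
\begin{equation}
\label{eq:edge_energy}
E_e(u):=\tfrac12(u')^2-W(u)\in\C
\end{equation}
is constant along $e$.
Averaging the right-hand side over $e$ extends $E_e$ to a holomorphic function on $X$.
We show that the edge energies are constant along an increasing family of fronts.
Section~\ref{subsec:edge} studies one edge, and Section~\ref{subsec:positive} proves a compactness statement on the whole graph.
Section~\ref{subsec:rigidity} applies the maximum principle and identifies the graph.

\subsection{Complex solutions on one edge}
\label{subsec:edge}

Limits of complex solutions can have poles, so we regard them as maps into the Riemann sphere $\widehat\C$.
Let $P$ be a quartic polynomial with leading coefficient $1/2$, and put $P^*(y):=y^4P(1/y)$.
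A \emph{$P$-arc} on a real interval $I$ is a continuous map $u:I\to\widehat\C$ such that
\begin{equation}
\label{eq:arc}
\begin{aligned}
(u')^2&=P(u), & u''&=\tfrac12P'(u) &&\text{where }u\neq\infty,\\
(y')^2&=P^*(y), & y''&=\tfrac12(P^*)'(y) &&\text{where }u\neq0,\quad y:=1/u.
\end{aligned}
\end{equation}
The two lines are equivalent where $u\notin\{0,\infty\}$.
An arc is real analytic as a map into $\widehat\C$.
Its poles are isolated, since $(y')^2=1/2$ there.
A solution of $u''=W'(u)$ with energy $E$ is a $(2W+2E)$-arc.

\begin{lemma}[Compactness of arcs]
\label{lem:arcs}
Let $P_n\to P$, and let $u_n$ be $P_n$-arcs on a compact interval.
A subsequence converges uniformly in the spherical metric to a $P$-arc.
The convergence is in $C^2$ near each point where the limit is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:arc}, $u_n'$ is uniformly bounded where $|u_n|\leq2$, and $y_n'$ is uniformly bounded where $|y_n|\leq2$.
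Hence the maps $u_n$ are equicontinuous, and a subsequence converges uniformly.
Near any point, either $u_n$ or $y_n$ is then uniformly bounded.
The equations bound its first three derivatives, so it converges in $C^2$ and the limit satisfies \eqref{eq:arc}.
\end{proof}

At large energies the equation approaches $Z''=Z^3$ after rescaling.
We use the classical fact that the curve $v^2=Z^4/2+2$ is parametrized by $(Z,v)=(\mathcal E,\mathcal E')$
for a nonconstant elliptic function $\mathcal E$ \cite[Chapter~XX]{WW}.
Let $\Lambda$ be its period lattice.
Fix $\theta\in(0,\pi)$ such that neither of the lines $e^{\pm i\theta/4}\R$ contains a nonzero point of $\Lambda$.
This excludes only countably many $\theta$.
Every translate of either line is then dense in $\C/\Lambda$.

\begin{lemma}[Large edge energies]
\label{lem:large}
Fix $\ell>0$, and consider complex solutions of $u''=W'(u)$ on $[0,\ell]$, with energy $E$.
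\begin{enumerate}
\item[(a)] For each $M$, the energies of the solutions with $\int_0^\ell|u|^{1/2}\,dx\leq M$ form a bounded set.
\item[(b)] For all sufficiently large $k$, every solution with $\Im u>0$ on $[0,\ell]$ satisfies
$|E-k^4e^{i\theta}|\geq1$ and $|E-k^4e^{-i\theta}|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that solutions $u_n$ have energies with $k_n^{-4}E_n\to\zeta$, where $k_n\to\infty$ and $|\zeta|=1$.
For any points $x_n$, the functions
\begin{equation*}
Z_n(x):=k_n^{-1}u_n(x_n+x/k_n)
\end{equation*}
are $P_n$-arcs, with $P_n(Z)=2k_n^{-4}\bigl(W(k_nZ)+E_n\bigr)\to P_\zeta(Z):=Z^4/2+2\zeta$.

If (a) fails, we obtain such a sequence with $k_n=|E_n|^{1/4}$.
The interval $[0,\ell]$ contains $\lfloor k_n\ell\rfloor$ nonoverlapping intervals of length $1/k_n$.
On one of them, with left endpoint $x_n$, the integral of $|u_n|^{1/2}$ is at most $M/\lfloor k_n\ell\rfloor$.
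Hence
\begin{equation*}
\int_0^1|Z_n|^{1/2}\,dx\leq\frac{k_n^{1/2}M}{\lfloor k_n\ell\rfloor}\longrightarrow0.
\end{equation*}
By Lemma~\ref{lem:arcs} and Fatou's lemma, the zero function is a $P_\zeta$-arc.
This is impossible, because $P_\zeta(0)\neq0$.

If (b) fails, we obtain such a sequence with $\Im u_n>0$ and $\zeta=e^{\pm i\theta}$.
Take $x_n=\ell/2$.
Lemma~\ref{lem:arcs} and a diagonal argument give a $P_\zeta$-arc $Z$ on $\R$ with $\Im Z\geq0$ at its finite points.
Put $\lambda:=e^{\pm i\theta/4}$.
Matching the initial data at a finite point and using analyticity gives
$Z(x)=\lambda\mathcal E(\lambda x+z_0)$ for some $z_0\in\C$.
The line $\lambda\R+z_0$ is dense in $\C/\Lambda$, and $\mathcal E$ maps this torus onto $\widehat\C$.
Thus $Z(\R)$ is dense in $\widehat\C$, which contradicts $\Im Z\geq0$.
\end{proof}

\begin{lemma}[A pole forces a real arc]
\label{lem:pole}
Let $u$ be a $(2W+2E)$-arc on $I$ with $\Im u\geq0$ at its finite points.
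If $u$ has a pole in the interior of $I$, then $E\in\R$ and $u(I)\subset\R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Let $x_0$ be the pole. Near $x_0$, the function $y=1/u$ satisfies $\Im y\leq0$ and
\begin{equation}
\label{eq:pole}
y''=-\frac{1+a}{3}+ay+4Ey^3,
\qquad y(x_0)=0,\qquad y'(x_0)=\sigma\in\{\pm2^{-1/2}\}.
\end{equation}
Since $y^3=\sigma^3(x-x_0)^3+O(|x-x_0|^4)$, the derivatives of $y$ at $x_0$ up to order four are real,
and the fifth equals $ay'''(x_0)+24E\sigma^3$. Therefore
\begin{equation*}
\Im y=\tfrac15\sigma^3(\Im E)(x-x_0)^5+O(|x-x_0|^6).
\end{equation*}
The sign condition on both sides of $x_0$ forces $\Im E=0$.
Then \eqref{eq:pole} is a real initial-value problem, so $y$ is real near $x_0$.
The analytic maps $u$ and $\bar u$ agree near $x_0$, and hence on $I$.
\end{proof}

\subsection{Fronts with positive imaginary part}
\label{subsec:positive}

Let $\cY$ be the set of complex fronts $u$ such that $\Im u>0$ everywhere on $\Gamma$
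and $u$ is not isolated, in the topology of $X$, among complex fronts.
The imaginary part $b=\Im u$ of a complex solution satisfies the real linear equation
\begin{equation}
\label{eq:imaginary}
-b''+q_ub=0,\qquad q_u:=\int_0^1\Re W''(\Re u+it\Im u)\,dt.
\end{equation}

\begin{lemma}[Holomorphic discs]
\label{lem:discs}
\begin{enumerate}
\item[(a)] Let $R\geq1$. If a complex front satisfies $|u-\chi|\leq\delta$ on $\{|h|\geq R\}$
and $\Im u>0$ on $\{|h|\leq R\}$, then $\Im u>0$ on $\Gamma$.
In particular, the condition $\Im u>0$ is open among complex fronts.
\item[(b)] For every $u\in\cY$, there is a nonconstant holomorphic map $s\mapsto u_s\in X$ on a disc about $0$,
with $u_0=u$ and $u_s\in\cY$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:convexity}, $q_u\geq c_a$ on $\{|h|>R\}$.
Lemma~\ref{lem:max}(b) gives $\Im u\geq0$ there.
Lemma~\ref{lem:max}(a) and the connectedness of $\Gamma$ then give $\Im u>0$.
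For suitable $R$, the two hypotheses of (a) persist under uniformly small changes of $u$, which proves openness.

Since $\cL_u$ is Fredholm, the Lyapunov--Schmidt reduction identifies the complex fronts near $u$,
through a holomorphic embedding, with the zeros of a holomorphic map between finite-dimensional spaces.
A non-isolated point of a complex analytic set lies on an analytic curve in that set,
and each branch of the curve is the image of a disc under a nonconstant holomorphic map \cite{Ch}.
This gives a disc of complex fronts through $u$, none of which is isolated.
After shrinking the disc, (a) shows that it lies in $\cY$.
\end{proof}

The set $\cY$ need not be compact, so we introduce a barrier.
Let $\nu$ be the weighted length measure plus a unit mass at each vertex.
For $u\in\cY$, the function $-i(u-\chi)$ has positive real part.
Using the principal square root and the constant $\gamma$ of Lemma~\ref{lem:tails}, define
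\begin{equation}
\label{eq:barrier}
\Psi(u):=\int_\Gamma e^{\gamma|h|}\Re\sqrt{-i(u-\chi)}\,d\nu.
\end{equation}
The square root has argument in $(-\pi/4,\pi/4)$, so
\begin{equation}
\label{eq:barrier_lower}
\Psi(u)\geq\frac1{\sqrt2}\int_\Gamma e^{\gamma|h|}|u-\chi|^{1/2}\,d\nu.
\end{equation}
By \eqref{eq:tails}, the integrand in \eqref{eq:barrier} is at most $Ce^{-\gamma|h|}$,
with $C$ locally uniform on $\cY$.
Hence $\Psi$ is finite and continuous on $\cY$,
and $s\mapsto\Psi(u_s)$ is harmonic along every holomorphic disc in $\cY$.

\begin{lemma}[Sequences with bounded barrier]
\label{lem:compact}
Let $u_n\in\cY$ with $\sup_n\Psi(u_n)<\infty$.
Along a subsequence, either $E_e(u_n)$ converges to a real number for every edge $e$,
or $u_n$ converges in $X$ to an element of $\cY$.
\end{lemma}

\begin{proof}
By \eqref{eq:barrier_lower}, the vertex values $u_n(v)$ and the integrals $\int_e|u_n|^{1/2}\,dx$
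are bounded uniformly in $n$, $v$ and $e$.
There are finitely many edge lengths, so Lemma~\ref{lem:large}(a) bounds $E_e(u_n)$ uniformly in $n$ and $e$.
By Lemma~\ref{lem:arcs} and a diagonal argument, we may assume that on each edge
the energies converge and $u_n$ converges to an arc.
The limit $u$ is finite at the vertices and satisfies \eqref{eq:kirchhoff}.
It has $\Im u\geq0$ at its finite points, and its poles lie in the interiors of edges.

Call an edge real if $u$ maps it into $\R\cup\{\infty\}$.
An edge containing a pole is real by Lemma~\ref{lem:pole}.
If $\Im u$ vanishes at a finite point, then it vanishes nearby by \eqref{eq:imaginary} and Lemma~\ref{lem:max}(a).
By analyticity, every edge through that point is real.
This applies to both endpoints of a real edge.
Since $\Gamma$ is connected, one real edge therefore makes all edges real.
All limiting energies are then real, which is the first alternative.

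Otherwise $u$ has no poles, $\Im u>0$ on $\Gamma$, and $u_n\to u$ locally uniformly.
We claim that $u_n-\chi\to0$ as $|h|\to\infty$, uniformly in $n$.
If not, we can choose edges tending to infinity and translate them to one fixed edge $e$.
By \eqref{eq:barrier_lower}, this gives solutions $w_j$ on $e$ with bounded energies
and a constant $\sigma\in\{0,1\}$ such that
\begin{equation*}
\int_e|w_j-\sigma|^{1/2}\,dx\to0,\qquad\inf_j\sup_e|w_j-\sigma|>0.
\end{equation*}
Lemma~\ref{lem:arcs} and Fatou's lemma give a subsequence converging uniformly to $\sigma$, a contradiction.
Thus $u_n\to u$ uniformly, and Lemma~\ref{lem:tails} gives convergence in $X$ to a complex front.
A limit of non-isolated points is not isolated, so $u\in\cY$.
\end{proof}

\subsection{The edge energies and the rigidity theorem}
\label{subsec:rigidity}

By Lemma~\ref{lem:large}(b), we may fix $E_*=k^4e^{i\theta}$ such that,
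for every edge $e$ and every $u\in\cY$, the energy $E_e(u)$ lies in the closed set
\begin{equation*}
D:=\{E\in\C:|E-E_*|\geq1,\ |E-\overline{E_*}|\geq1\}.
\end{equation*}
The rational function
\begin{equation*}
\Phi(E):=\frac1{(E-E_*)(E-\overline{E_*})}
\end{equation*}
is holomorphic near $D$, satisfies $|\Phi|\leq1$ on $D$, and is real on the real axis.

\begin{proposition}[Maximum principle for the edge energies]
\label{prop:energies}
For every $u\in\cY$ and every edge $e$, the number $\Phi(E_e(u))$ is real.
\end{proposition}

\begin{proof}
Suppose that this fails for some $u^0\in\cY$ and some $e$.
Put $H(u):=\pm\Im\Phi(E_e(u))$, with the sign chosen so that $H(u^0)>0$.
Also put
\begin{equation*}
Q(u):=\Bigl(\int e^{-|h|}\Bigr)^{-1}\int\frac{e^{-|h|}}{|u+i|^2},
\end{equation*}
so that $0<Q<1$ on $\cY$.
Choose $\varepsilon>0$ with $H(u^0)-\varepsilon\Psi(u^0)>2\varepsilon$, and consider the continuous function
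\begin{equation*}
G:=H-\varepsilon\Psi+\varepsilon Q\qquad\text{on }\cY.
\end{equation*}
Its supremum lies in $(2\varepsilon,1+\varepsilon]$.
Take a maximizing sequence with $G(u_n)>2\varepsilon$.
Then $H(u_n)>\varepsilon$ and $\varepsilon\Psi(u_n)\leq1$.
The first alternative in Lemma~\ref{lem:compact} would give $H(u_n)\to0$ along a subsequence.
Hence the second holds, and $G$ attains its maximum at some $u\in\cY$.

Let $u_s$ be the disc through $u$ from Lemma~\ref{lem:discs}(b).
The functions $H(u_s)$ and $\Psi(u_s)$ are harmonic in $s$, so
\begin{equation*}
\Delta_sG(u_s)=4\varepsilon\Bigl(\int e^{-|h|}\Bigr)^{-1}
\int e^{-|h|}\frac{|\partial_su_s|^2}{|u_s+i|^4}\geq0.
\end{equation*}
The subharmonic function $G(u_s)$ has a maximum at $s=0$, so it is constant.
The displayed identity then gives $\partial_su_s\equiv0$, which contradicts the choice of the disc.
\end{proof}

Let $U(\xi):=(1+e^{\xi/\sqrt2})^{-1}$ be the profile of the Nagumo front on the line.

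\begin{theorem}[Rigidity]
\label{thm:rigidity}
Let $\Gamma$ be a periodic metric graph and $a\in(0,1)$.
Let $s\mapsto u_s\in X$ be a holomorphic family of complex fronts at threshold $a$,
defined on a disc about $0$ and real for real $s$.
Suppose that $\varphi:=\partial_su_s|_{s=0}$ is positive on $\Gamma$.
Then $a=1/2$, the graph is transparent, and $u_0=U(\xi)$ for a harmonic function $\xi$ with $|\xi'|=1$.
\end{theorem}

\begin{proof}
Write $u:=u_0$.

\textit{Step 1: the energies are constant.}
For real $t$, we have $\Im u_{it}=t\varphi+O(t^2)$ uniformly on $\Gamma$.
Lemma~\ref{lem:discs}(a) gives $\Im u_{it}>0$ for small $t>0$, and hence $u_s\in\cY$ for $s$ in a nonempty open set.
By Proposition~\ref{prop:energies}, the holomorphic function $\Phi(E_e(u_s))$ is real on this set, so it is locally constant.
Since $\Phi$ is at most two-to-one, $E_e(u_s)$ is locally constant there.
By the identity theorem, $E_e(u_s)$ equals a real constant $E_e$ on the whole disc.

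\textit{Step 2: $u'$ does not vanish.}
Differentiating \eqref{eq:edge_energy} at $s=0$ gives $u'\varphi'-u''\varphi=0$.
Thus $u'/\varphi$ is constant on each closed edge.
If this constant were zero on $e$, then $u\equiv a$ on $e$, because $0<u<1$ and $W'(u)=0$.
Hence $E_e=-W(a)$.
Fix $x\in e$. For small real $s\neq0$, the value $u_s(x)$ is close to $a$ and different from $a$.
Since $W''(a)<0$, we would have
\begin{equation*}
\tfrac12u_s'(x)^2=W(u_s(x))-W(a)<0,
\end{equation*}
which is impossible. Hence $u'$ has no zero on any closed edge.

\textit{Step 3: edges of equal energy are balanced.}
Fix a vertex $v$, and let $\epsilon_e$ be the sign of $\partial_eu(v)$.
These signs persist for small real $s$, and \eqref{eq:kirchhoff} becomes
\begin{equation*}
\sum_{e\ni v}\omega_e\epsilon_e\sqrt{w+E_e}=0,\qquad w=W(u_s(v)).
\end{equation*}
Since $\varphi(v)>0$ and $W$ is a nonconstant polynomial,
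$w$ fills a nondegenerate interval on which all radicands are positive.
The functions $\sqrt{w+E}$ for distinct $E$ are linearly independent on such an interval,
because their successive derivatives give a Vandermonde system in the numbers $(w+E)^{-1}$.
Therefore
\begin{equation}
\label{eq:balance}
\sum_{e\ni v,\ E_e=E}\omega_e\epsilon_e=0\qquad\text{for every }E\in\R.
\end{equation}

\textit{Step 4: all energies vanish.}
Start on any edge, with energy $E$, and move in the direction in which $u$ decreases.
At the vertex reached, this edge has $\epsilon_e=1$.
By \eqref{eq:balance}, another edge with energy $E$ has $\epsilon_e=-1$ there, and we continue along it.
Since $u$ decreases strictly, the resulting infinite path never repeats a vertex, so it leaves every compact set.
The values of $u$ on it stay away from $1$, so it tends to the right end.
Lemma~\ref{lem:tails} gives $(u,u')\to(0,0)$ along the path, and hence $E=-W(0)=0$.
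Moving in the direction in which $u$ increases gives $E=-W(1)=(1-2a)/12$.

Thus $a=1/2$ and $(u')^2=2W(u)=u^2(1-u)^2/2$ on every edge.
The function $\xi:=\sqrt2\log\bigl((1-u)/u\bigr)$ belongs to $\cK$ and satisfies $|\xi'|=1$.
It is therefore harmonic, and $u=U(\xi)$.
\end{proof}

\section{The pinning interval}
\label{sec:pinning}

We construct fronts as local minimizers of the energy and continue them in the threshold.
Theorem~\ref{thm:rigidity} ensures that the threshold actually varies along the continuation.
All functions in the statements of this section and the next are real.

\subsection{Barriers and local minimizers}

On $\chi+H^1$, define
\begin{equation*}
J_a(u):=\int\Bigl(\tfrac12(u')^2+W(u)-W(\chi)\Bigr).
\end{equation*}
The integral converges because $W'(\chi)$ has compact support.
The derivative of $J_a$ is $\cF_a$, so its critical points are the fronts.
As in \cite{FM}, vertical shifts give strict sub- and supersolutions.

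\begin{lemma}[Vertical shifts]
\label{lem:shift}
For each $a\in(0,1)$ there is $\kappa\in(0,\delta/2]$ with the following property.
Let $a-\beta\in(0,1)$ with $\beta\neq0$, and let $u\in\cK$ satisfy $\cF_{a-\beta}(u)=0$ and $0\leq u\leq1$.
If $0<\eta/\beta\leq\kappa$, then $\cF_a(u+\eta)/\eta\geq c_a$ on $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:threshold_shift},
\begin{equation*}
\frac{\cF_a(u+\eta)}{\eta}=\int_0^1W''(u+t\eta)\,dt+\frac\beta\eta\,u(1-u).
\end{equation*}
We have $|\eta|\leq\delta/2$.
Where $u$ is within $\delta/2$ of $0$ or $1$, the claim follows from \eqref{eq:convexity}.
Elsewhere $u(1-u)\geq\delta/4$, and the right-hand side is at least $\delta/(4\kappa)-\max_{[-1,2]}|W''|$.
This exceeds $c_a$ when $\kappa$ is small.
\end{proof}

Shifted fronts can always be ordered.
Suppose that $w_1$ and $w_2$ take values in $[0,1]$ and that $w_1-\chi$ and $w_2-\chi$ vanish at infinity.
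For every $\eta>0$,
\begin{equation}
\label{eq:ordering}
w_2<w_1\circ\tau^{-k}+\eta\qquad\text{for all large }k.
\end{equation}
Indeed, choose $R$ with $w_2<\eta$ on $\{h\geq R\}$, and then $k$ with $w_1\circ\tau^{-k}>1-\eta$ on $\{h\leq R\}$.

The next two lemmas are proved in Appendix~\ref{app:variational}.
Minimization between constraints is a standard device \cite{RS}.

\begin{lemma}[Minimizers between barriers]
\label{lem:trap}
Let $\underline V<\overline V$ belong to $\cK$.
Suppose that, for some $\eta\in(0,\delta/2]$ and $\mu>0$,
\begin{equation*}
\underline V+\eta,\ \overline V-\eta\in\chi+H^1,
\qquad\cF_a(\underline V)\leq-\mu,\qquad\cF_a(\overline V)\geq\mu.
\end{equation*}
Then $J_a$ has a local minimizer $u\in\chi+H^1$ with $\underline V<u<\overline V$.
\end{lemma}

\begin{lemma}[The balanced minimizer]
\label{lem:minimizer}
The functional $J_{1/2}$ attains its infimum on $\chi+H^1$.
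\end{lemma}

\subsection{Continuation in the threshold}

\begin{proposition}[Continuation of local minimizers]
\label{prop:continuation}
Suppose that $\Gamma$ is not transparent, and let $u$ be a local minimizer of $J_a$.
There are real analytic maps $s\mapsto u_s\in\chi+H^1$ and $s\mapsto\beta(s)\in\R$ near $0$,
with $u_0=u$ and $\beta(0)=0$, such that $u_s$ is a front at threshold $a-\beta(s)$ and
\begin{equation}
\label{eq:signs}
s\beta(s)>0,\qquad s(u_s-u)\geq0\quad\text{on }\Gamma,
\end{equation}
for all small $s\neq0$. In particular, $a\in\operatorname{int}\cI(\Gamma)$.
\end{proposition}

\begin{proof}
The quadratic form of $\cL:=\cL_u$ is nonnegative.
We first construct the family so that $\varphi:=\partial_su_s|_{s=0}$ is positive and $s\beta(s)>0$.

Suppose that $\cL$ is invertible.
The implicit function theorem gives the family with $\beta(s)=s$,
and \eqref{eq:threshold_shift} gives $\cL\varphi=u(1-u)$.
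Testing with $\varphi_-:=\max\{-\varphi,0\}$ yields
\begin{equation*}
\int u(1-u)\varphi_-=-\langle\cL\varphi_-,\varphi_-\rangle\leq0.
\end{equation*}
Hence $\varphi\geq0$, and Lemma~\ref{lem:max}(a) gives $\varphi>0$.

Suppose instead that $\cL$ has a kernel.
A nonzero real element $\psi$ of the kernel minimizes the quadratic form, and so does $|\psi|$.
Thus $|\psi|$ lies in the kernel, and it is positive by Lemma~\ref{lem:max}(a).
Since no nonzero real element of the kernel vanishes anywhere,
the kernel is spanned by one function $\varphi>0$ with $\int\varphi^2=1$.
Consider the holomorphic map
\begin{equation*}
(v,\beta)\longmapsto\Bigl(\cF_a(u+v)-\beta(u+v)(1-u-v),\ \int v\varphi\Bigr).
\end{equation*}
Its derivative at the origin is $(v,\beta)\mapsto\bigl(\cL v-\beta u(1-u),\int v\varphi\bigr)$.
Pairing the first component with $\varphi$ shows that this derivative is injective.
It has index zero, so it is invertible.
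The preimages of $(0,s)$ give a holomorphic family $(u_s,\beta(s))$, real for real $s$, with
\begin{equation*}
\cF_a(u_s)=\beta(s)u_s(1-u_s),\qquad\partial_su_s|_{s=0}=\varphi.
\end{equation*}
If $\beta\equiv0$, Theorem~\ref{thm:rigidity} would make $\Gamma$ transparent.
Hence $\beta(s)=\beta_ks^k+O(s^{k+1})$ for some $k\geq1$ and $\beta_k\neq0$.
For real $s$,
\begin{equation*}
\frac{d}{ds}J_a(u_s)=\beta(s)\int u_s(1-u_s)\,\partial_su_s
=\beta_ks^k\int u(1-u)\varphi+O(s^{k+1}).
\end{equation*}
The last integral is positive, and $J_a(u_s)$ has a local minimum at $s=0$.
Therefore $k$ is odd and $\beta_k>0$, which gives $s\beta(s)>0$.

In both cases, fix $R\geq1$ with $|u-\chi|\leq\delta/2$ on $\{|h|\geq R\}$.
For small $s\neq0$, the function $b:=s(u_s-u)$ is positive on $\{|h|\leq R\}$, because $\varphi>0$.
On the complement it satisfies
\begin{equation*}
-b''+qb=s\beta(s)u_s(1-u_s)\geq0,\qquad q:=\int_0^1W''\bigl(u+t(u_s-u)\bigr)\,dt\geq c_a.
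\end{equation*}
Lemma~\ref{lem:max}(b) completes \eqref{eq:signs}.
Since $\beta$ is continuous and changes sign at $0$, the thresholds $a-\beta(s)$ cover a neighborhood of $a$.
\end{proof}

\subsection{Classification of the graphs that pin}

\begin{theorem}[Criterion for pinning]
\label{thm:classification}
For every periodic metric graph $\Gamma$, the set $\cI(\Gamma)$ is an interval containing $1/2$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is transparent, then $\cI(\Gamma)=\{1/2\}$.
\item[(b)] If $\Gamma$ is not transparent, then $1/2$ is an interior point of $\cI(\Gamma)$.
\end{enumerate}
At every interior point $a$ of $\cI(\Gamma)$, the energy $J_a$ has a local minimizer.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:minimizer} gives $1/2\in\cI(\Gamma)$, and Proposition~\ref{prop:continuation} then gives (b).

Let $a_1<a<a_2$, and let $w_1$ and $w_2$ be fronts at thresholds $a_1$ and $a_2$.
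For small $\eta>0$ and large $k$, put
\begin{equation*}
\underline V:=w_2-\eta,\qquad\overline V:=w_1\circ\tau^{-k}+\eta.
\end{equation*}
By Lemma~\ref{lem:shift} and \eqref{eq:ordering}, these functions satisfy the hypotheses of Lemma~\ref{lem:trap}.
Hence $J_a$ has a local minimizer, which is a front.
This proves that $\cI(\Gamma)$ is an interval, and it proves the last assertion.

For (a), let $\xi$ be the positive multiple of $h$ with $|\xi'|=1$.
The identities $U'=-U(1-U)/\sqrt2$ and $U''=U(1-U)(1/2-U)$ show that
\begin{equation*}
U(\xi-\xi_0-ct),\qquad c=\sqrt2\,(\tfrac12-a),
\end{equation*}
solves \eqref{eq:RD} on $\Gamma$ for every $\xi_0\in\R$.
Suppose that $w$ is a front at a threshold $a_1<1/2$, and take $a\in(a_1,1/2)$.
For small $\eta>0$, the function $w+\eta$ is a stationary supersolution at threshold $a$.
By \eqref{eq:ordering}, it lies above $U(\xi-\xi_0)$ for a suitable $\xi_0$.
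Since $c>0$, comparison and the limit $t\to\infty$ give $w+\eta\geq1$ on $\Gamma$, which is false.
A front at a threshold above $1/2$ is excluded in the same way, using the subsolution $w-\eta$ and a wave with $c<0$.
\end{proof}

\subsection{Examples and lattice directions}

We say that $\Gamma$ \emph{pins} if $\cI(\Gamma)$ has nonempty interior.
A graph pins whenever its harmonic coordinate is constant on some edge.
This covers every graph with a dead-end branch or a loop.
For equal weights, a transparent graph has only vertices of even degree.
Hence ladders pin, and so do necklaces with two arms of arbitrary, possibly different, lengths.
The scalar problem of \cite{MOS} with the Nagumo reaction is a line with alternating weights $1$ and $\alpha^{-1/2}$,
so it pins for every $\alpha\neq1$.

Even degrees do not suffice for transparency.
Take equal weights and the vertex set $\Z$.
Join $j$ to $j+1$ by an edge of length $1$, and to $j+2$ by an edge of length $\ell$.
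The harmonic coordinate is $h(j)=j$, with slopes $1$ and $2/\ell$.
This graph therefore pins precisely when $\ell\neq2$.

Now let $\Z^d$ act freely on a connected weighted metric graph $\mathcal G$, with $N<\infty$ orbits of edges.
We write the action as $x\mapsto x+n$.
For a primitive vector $k\in\Z^d$, the quotient
\begin{equation*}
\Gamma_k:=\mathcal G/\{n\in\Z^d:k\cdot n=0\}
\end{equation*}
is a periodic metric graph, where $\tau$ is induced by any $n$ with $k\cdot n=1$.
Its fronts are the planar fronts on $\mathcal G$ in the direction $k$
that have the periodicity of $\mathcal G$ along the interface.
We say that $\mathcal G$ pins in the direction $k$ if $\Gamma_k$ pins.

\begin{corollary}[Rational directions]
\label{cor:lattices}
The graph $\mathcal G$ pins in all but at most $2^N$ primitive directions.
For equal lengths and weights, the exceptional directions of the cubic grid in $\R^d$ are exactly $(\pm1,\dots,\pm1)$,
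and the honeycomb and triangular graphs have no exceptional direction.
\end{corollary}

\begin{proof}
For $k\in\R^d$, minimizing the Dirichlet integral over a cell gives a harmonic function $h_k$
with $h_k(x+n)=h_k(x)+k\cdot n$.
It is unique up to a constant, because a harmonic function on the compact quotient is constant.
Orient the $N$ edge orbits. The vector of slopes of $h_k$ depends linearly and injectively on $k$.
For primitive $k$, the function $h_k$ descends to the harmonic coordinate of $\Gamma_k$.
By Theorem~\ref{thm:classification}, $k$ is exceptional precisely when the vector of slopes
is a positive multiple of an element of $\{\pm1\}^N$.
Each such element arises from at most one primitive $k$.

On the cubic grid, $h_k(x)=k\cdot x$, so the condition is $|k_1|=\dots=|k_d|$.
Three nonzero slopes of equal modulus cannot sum to zero.
This excludes transparency at a vertex of the honeycomb and around a triangle of the triangular graph.
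\end{proof}

\section{Stability and nonmonotone fronts}
\label{sec:stability}

Stability refers to the supremum norm and to all bounded continuous perturbations.
A front is \emph{asymptotically stable} if it is Lyapunov stable
and all solutions starting sufficiently close to it converge to it uniformly.
We use the family in Proposition~\ref{prop:continuation} to build moving comparison profiles.

\subsection{Stable and unstable fronts}

\begin{proposition}[Stability of local minimizers]
\label{prop:stability}
If $\Gamma$ is not transparent, every local minimizer of $J_a$ is asymptotically stable for \eqref{eq:RD}.
\end{proposition}

\begin{proof}
Let $u$ be the minimizer, and put $V_s:=u_s+\kappa\beta(s)$,
with $u_s$ and $\beta$ from Proposition~\ref{prop:continuation} and $\kappa$ from Lemma~\ref{lem:shift}.
For small $s\neq0$,
\begin{equation*}
\frac{\cF_a(V_s)}{\beta(s)}\geq\kappa c_a,\qquad\|\partial_sV_s\|_\infty\leq C.
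\end{equation*}
Let $s_\pm(t)$ solve $\dot s=-\kappa c_a\beta(s)/C$ with $s_\pm(0)=\pm s_0$, where $s_0>0$ is small.
By \eqref{eq:signs}, both functions tend monotonically to zero.
The two inequalities show that $V_{s_+(t)}$ is a supersolution and $V_{s_-(t)}$ is a subsolution of \eqref{eq:RD}.
Again by \eqref{eq:signs},
\begin{equation*}
V_{-s_0}\leq u-\kappa|\beta(-s_0)|<u+\kappa\beta(s_0)\leq V_{s_0}.
\end{equation*}
Thus every solution starting in a sufficiently small ball about $u$ stays between $V_{s_-(t)}$ and $V_{s_+(t)}$.
Since $s_0$ is arbitrarily small and $V_s\to u$ uniformly as $s\to0$, the assertion follows.
\end{proof}

\begin{theorem}[Dynamics at an interior threshold]
\label{thm:stable_unstable}
Let $a\in\operatorname{int}\cI(\Gamma)$.
\begin{enumerate}
\item[(a)] Let $w$ solve \eqref{eq:RD} with continuous initial datum $w_0$,
where $0\leq w_0\leq1$ and $w_0-\chi$ vanishes at infinity.
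Then $w(\cdot,t)-\chi\to0$ as $|h|\to\infty$, uniformly in $t\geq0$.
\item[(b)] There are an asymptotically stable front and a Lyapunov unstable front.
\end{enumerate}
\end{theorem}

\begin{proof}
Take fronts $w_1$ and $w_2$ at thresholds below and above $a$.
For each small $\eta>0$, \eqref{eq:ordering} gives $k$ with
$w_2\circ\tau^{k}-\eta\leq w_0\leq w_1\circ\tau^{-k}+\eta$.
By Lemma~\ref{lem:shift} and comparison, $w(\cdot,t)$ obeys the same bounds for all $t$.
Together with $0\leq w\leq1$, this proves (a).

By Theorem~\ref{thm:classification}, $\Gamma$ is not transparent and $J_a$ has a local minimizer $u$.
It is asymptotically stable by Proposition~\ref{prop:stability}.
Choose $R\geq1$ with $|u-\chi|\leq\delta$ on $\{|h|\geq R\}$, and put $\tilde u:=u\circ\tau^{-k}$.
For large $k$, we have $\tilde u>u$ on $\{-R\leq h\leq k+R\}$.
Indeed, as $k\to\infty$, $\tilde u\to1$ on $\{|h|\leq R\}$ and $u\to0$ on $\{|h-k|\leq R\}$,
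while $u\leq\delta<1-\delta\leq\tilde u$ between these sets.
On the rest of $\Gamma$ both fronts are within $\delta$ of the same constant,
so \eqref{eq:convexity} and Lemma~\ref{lem:max}(b) give $\tilde u\geq u$.

Let $B$ be the set of bounded continuous data whose solutions converge uniformly to $u$.
It is open, contains $u$, and does not contain $\tilde u$.
Hence the segment from $u$ to $\tilde u$ meets $\partial B$.
The solution $w$ starting at such a point stays in $\partial B$ and satisfies $u\leq w\leq\tilde u$.
Its initial datum lies in $\chi+H^1$, so $\frac{d}{dt}J_a(w)=-\int w_t^2$.
The bounds on $w$ and \eqref{eq:tails} show that $J_a(w)$ is bounded below.
Thus $w_t(\cdot,t_n)\to0$ in $L^2$ along a sequence $t_n\to\infty$.
The profiles $w(\cdot,t_n)$ are then bounded in $H^2$ on each edge,
and a subsequence converges in $C^1$ on each edge to a stationary solution $z$ with $u\leq z\leq\tilde u$.
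The convergence is uniform, because $\tilde u-u$ vanishes at infinity.
Therefore $z$ is a front in $\partial B$.
It differs from $u$, and arbitrarily small perturbations of $z$ converge to $u$. Hence $z$ is unstable.
\end{proof}

\subsection{Separated transitions}

If $w$ is a front at threshold $1-a$, then $1-w$ is a stationary solution at threshold $a$ with the two limits exchanged.
Transitions of both orientations are therefore pinned when $a$ and $1-a$ are interior thresholds.
By Theorem~\ref{thm:classification}, this holds for all $a$ near $1/2$ on every graph that is not transparent.

\begin{theorem}[Stable fronts with separated transitions]
\label{thm:separated}
Suppose that $a$ and $1-a$ belong to $\operatorname{int}\cI(\Gamma)$, and let $\varepsilon>0$.
There are $R>0$ and an integer $n>2R$ with the following property.
Let $m$ be odd, and let $N_1<\dots<N_m$ be integers with $N_{i+1}-N_i\geq n$.
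Put $N_0:=-\infty$ and $N_{m+1}:=+\infty$, and let $\sigma_i$ be $1$ for even $i$ and $0$ for odd $i$.
Then there is an asymptotically stable front $u$ at threshold $a$ with
\begin{equation}
\label{eq:plateaus}
|u-\sigma_i|\leq\varepsilon\quad\text{on }\{N_i+R\leq h\leq N_{i+1}-R\},\qquad i=0,\dots,m.
\end{equation}
The constants $R$ and $n$ do not depend on $m$.
\end{theorem}

\begin{proof}
Choose $\beta>0$ with $a\pm\beta$ and $1-a\pm\beta$ in $\cI(\Gamma)$,
and fix $0<\eta\leq\min\{\kappa\beta,\varepsilon/2\}$.
Let $\overline p$ and $\underline p$ be fronts at thresholds $a-\beta$ and $a+\beta$.
Let $1-\overline q$ and $1-\underline q$ be fronts at thresholds $1-a+\beta$ and $1-a-\beta$.
Then $\overline q$ and $\underline q$ are stationary solutions at thresholds $a-\beta$ and $a+\beta$.
By \eqref{eq:ordering}, after translations we may assume that
$\underline p<\overline p+\eta$ and $\underline q<\overline q+\eta$.
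Choose $R$ so that all four profiles are within $\eta$ of their limits on $\{|h|\geq R\}$.

Set $\overline w_i:=\overline p\circ\tau^{-N_i}$ for odd $i$ and $\overline w_i:=\overline q\circ\tau^{-N_i}$ for even $i$,
and define $\underline w_i$ in the same way.
For $1\leq i<m$, put $M_i:=(N_i+N_{i+1})/2$ and $\chi_i:=\vartheta(h-M_i)$.
Put $\chi_0:=0$ and $\chi_m:=1$.
The functions $\chi_i-\chi_{i-1}$ form a nonnegative partition of unity in $\cK$. Define
\begin{equation*}
\overline V:=\eta+\sum_{i=1}^m(\chi_i-\chi_{i-1})\,\overline w_i,
\qquad
\underline V:=-\eta+\sum_{i=1}^m(\chi_i-\chi_{i-1})\,\underline w_i.
\end{equation*}
Then $\underline V<\overline V$.
Outside the zones $\{|h-M_i|\leq1\}$, each sum has a single term.
In the $i$th zone, $\overline w_i$ and $\overline w_{i+1}$ are both close to $\sigma_i$.
By Lemma~\ref{lem:tails}, $\overline V-\eta-\overline w_i$ tends to zero there in $C^2$ on each edge as $n\to\infty$,
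uniformly in $i$, $m$ and the integers $N_j$.
The same holds for $\underline V+\eta-\underline w_i$.
For large $n$, Lemma~\ref{lem:shift} therefore gives
\begin{equation*}
\cF_a(\overline V)\geq c_a\eta/2,\qquad\cF_a(\underline V)\leq-c_a\eta/2.
\end{equation*}
Lemma~\ref{lem:trap} gives a local minimizer between $\underline V$ and $\overline V$,
and it is asymptotically stable by Proposition~\ref{prop:stability}.
On the set in \eqref{eq:plateaus}, both barriers are within $2\eta$ of $\sigma_i$.
\end{proof}

\begin{corollary}[Arbitrary spatial patterns]
\label{cor:patterns}
Let $a$, $\varepsilon$, $R$ and $n$ be as in Theorem~\ref{thm:separated}.
For every sequence $(\varsigma_j)\in\{0,1\}^\Z$, there is a stationary solution with
$|u-\varsigma_j|\leq\varepsilon$ on $\{jn+R\leq h\leq(j+1)n-R\}$ for all $j\in\Z$.
\end{corollary}

\begin{proof}
Replace $\varsigma_j$ by $1$ for $j<-k$ and by $0$ for $j>k$, and apply Theorem~\ref{thm:separated}.
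The resulting fronts lie in $(0,1)$, so they are bounded in $C^3$ on each edge.
A subsequence converges to the required solution as $k\to\infty$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For the Nagumo reaction, a periodic graph fails to pin only when the wave on the line lifts to it.
The scale of the graph affects the width of the pinning interval, but not whether that width is positive.
In the language of \cite{Ba,RS}, Proposition~\ref{prop:stability} shows that the minimizing fronts are isolated
on every graph that is not transparent, so the gap condition need not be assumed.

The proof gives no lower bound for the width.
Averaging suggests that it is exponentially small when the graph is fine compared with the front.
We also do not count the fronts or describe the motion outside the pinning interval.
In these respects the explicit results of \cite{MOS} for the McKean necklace are more precise than ours.

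The cubic enters through Section~\ref{subsec:edge}.
Its complex solutions are elliptic functions with simple poles,
and a nonreal solution cannot pass through a pole while staying in the closed upper half-plane.
For polynomial reactions of higher degree the singularities are branch points, and this argument is unavailable.
The rigidity statement remains open for those reactions, for irrational directions on $\Z^d$-periodic graphs,
and for periodic channels of positive width.

\appendix
\section{Proofs of the linear lemmas}
\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
Among continuous, edgewise affine functions with $h\circ\tau=h+1$,
minimize the integral of $(h')^2$ over one edge from each orbit.
This is a nonnegative quadratic function of finitely many vertex values, so it has a minimum.
Its Euler--Lagrange equations are \eqref{eq:kirchhoff}.

Let $w$ be real, bounded and harmonic, and put $\zeta:=\max\{0,\min\{1,2-|h|/R\}\}$.
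Testing with $\zeta^2w$ gives
\begin{equation*}
\int\zeta^2(w')^2\leq4\int(\zeta')^2w^2\leq C/R.
\end{equation*}
Letting $R\to\infty$ shows that $w$ is constant.
If $w$ is harmonic with bounded derivative, then $w\circ\tau-w$ is bounded and harmonic, so it equals a constant $\alpha$.
The harmonic function $w-\alpha h$ is periodic, hence bounded, hence constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Regard an interior point of an edge as a vertex of degree two.
At a local minimum $x_0$ of $b$, all outgoing derivatives are nonnegative, so they vanish by \eqref{eq:kirchhoff}.
Consequently, the one-sided second derivatives at $x_0$ are nonnegative.

In (a), on each edge leaving $x_0$ we have $b(0)=b'(0)=0$, $b\geq0$ and $b''\leq Cb$.
Integrating twice and applying Gr\"onwall's inequality gives $b=0$ near $x_0$.
In (b), a negative infimum would be attained at a point of $\Omega$, where $b''\leq qb<0$.
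This contradicts the first paragraph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
The function $w:=|u|^2$ belongs to $\cK$. On $\{h>R\}$, \eqref{eq:convexity} gives
\begin{equation*}
w''=2|u'|^2+2|u|^2\int_0^1\Re W''(tu)\,dt\geq2c_aw.
\end{equation*}
Choose $\gamma>0$ with $64\gamma^2\|h'\|_\infty^2\leq2c_a$.
Then $\widehat w:=\delta^2e^{-8\gamma(h-R)}$ belongs to $\cK$ and satisfies $\widehat w''\leq2c_a\widehat w$.
Lemma~\ref{lem:max}(b), applied to $\widehat w-w$, gives \eqref{eq:tails} at the right end.
At the left end, use $|1-u|^2$.

The equation gives the same decay for $u''$, and interpolation on each edge gives it for $u'$.
Hence $u\in X$.
For a uniformly convergent sequence of complex fronts, one $R$ works for all late terms,
and the equation gives $C^2$ convergence on each edge.
The common exponential bound then gives convergence in $X$.

Let $u$ be real. It solves $-u''+qu=0$ with $q=(u-1)(u-a)$, which is positive on $\{u<0\}$.
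Lemma~\ref{lem:max}(b) shows that this set is empty, and Lemma~\ref{lem:max}(a) gives $u>0$.
The same argument for $1-u$ gives $u<1$.
\end{proof}

\section{Proofs of the variational lemmas}
\label{app:variational}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
Let $\mathcal A:=\{u\in\chi+H^1:\underline V\leq u\leq\overline V\}$.
It contains the truncation of $\chi$ between the barriers.
Outside a fixed compact set, every $u\in\mathcal A$ satisfies $|u-\chi|\leq\delta$, and hence
\begin{equation*}
W(u)-W(\chi)\geq\tfrac12c_a(u-\chi)^2.
\end{equation*}
On the compact set, the elements of $\mathcal A$ are uniformly bounded.
Thus a minimizing sequence for $J_a$ in $\mathcal A$ is bounded in $\chi+H^1$.
A subsequence converges weakly and locally uniformly,
and lower semicontinuity with Fatou's lemma shows that the limit $u$ is a minimizer.

Suppose that $w:=\overline V-u$ vanishes at $x_0$.
Let $\zeta(x):=\max\{0,1-\operatorname{dist}(x,x_0)/r\}$ with $r$ small.
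Then $u-t\zeta\in\mathcal A$ for small $t>0$, so $\int\bigl(u'\zeta'+W'(u)\zeta\bigr)\leq0$.
Subtracting this from the inequality for $\overline V$ gives
\begin{equation*}
\int w'\zeta'\geq\int\bigl(\mu-W'(\overline V)+W'(u)\bigr)\zeta>0
\end{equation*}
when $r$ is small.
However, $\int w'\zeta'=-r^{-1}\sum_{e\ni x_0}\omega_ew(x_e)\leq0$,
where $x_e$ is the point at distance $r$ from $x_0$ along $e$.
Hence $u<\overline V$, and in the same way $u>\underline V$.
Both differences tend to $\eta$ at infinity, so they are bounded below by a positive constant.
Since $H^1$ embeds in $L^\infty$, the set $\mathcal A$ contains a neighborhood of $u$ in $\chi+H^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimizer}]
For $a=1/2$, we have $W(u)=u^2(1-u)^2/4$.
Up to a constant, $J_{1/2}$ equals the nonnegative, $\tau$-invariant functional
$\int\bigl(\tfrac12(u')^2+W(u)\bigr)$.
Take a minimizing sequence $u_n$. By truncation we may assume that $0\leq u_n\leq1$.
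The functions $u_n$ are uniformly H\"older continuous.

Choose a compact connected subgraph $K$ whose translates cover $\Gamma$ and which meets $\tau K$.
Call $j\in\Z$ \emph{high} for $u_n$ if $u_n\geq3/4$ on $\tau^jK$,
\emph{low} if $u_n\leq1/4$ there, and \emph{active} otherwise.
High and low indices cannot be adjacent.
All sufficiently negative indices are high, and all sufficiently positive indices are low.
For an active index, $u_n$ takes a value in $(1/4,3/4)$ on $\tau^jK$,
so $\int_{\tau^jK}W(u_n)$ has a fixed positive lower bound.
The translates of $K$ have bounded overlap, so the number of active indices is bounded uniformly in $n$.

Pass to a subsequence along which this number is constant
and each gap between consecutive active indices is either constant or tends to infinity.
The active indices then form finitely many clusters of bounded diameter, separated by gaps tending to infinity.
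The indices between two consecutive clusters are all high or all low,
and we may assume that their type does not depend on $n$.
Some cluster has high indices on its left and low indices on its right.
Translate $u_n$ so that this cluster stays at a fixed position, and pass to a locally uniform limit $u$.
By lower semicontinuity, the energy of $u$ is at most the infimum.
Moreover, $3/4\leq u\leq1$ near the left end and $0\leq u\leq1/4$ near the right end.
On these sets $W(u)\geq(u-\chi)^2/8$, so $u\in\chi+H^1$. Thus $u$ is a minimizer.
\end{proof}

\end{document}
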